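\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ht}{ht}

\begin{document}

\title{Hessenberg varieties with palindromic Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Precup proved that regular Hessenberg varieties have palindromic Betti numbers, and B\u{a}libanu and Crooks deduced that their cohomology has the K\"ahler package. We remove the regularity hypothesis and classify, in every Lie type, the Hessenberg varieties of the expected dimension with these properties. Nonregular examples exist exactly when there are two root lengths. With no assumption on the dimension, we find all elements whose Hessenberg varieties are all palindromic, and all indecomposable Hessenberg varieties of type $A$ that satisfy Poincar\'e duality.
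\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine how far the symmetry of the Betti numbers of regular Hessenberg varieties extends. Brosnan and Chow established this symmetry in type $A$ in their proof of the Shareshian--Wachs conjecture on the dot action \cite{BrC}. Precup \cite{P} proved in all types that, for regular $x$, the Hessenberg variety $\B(x,H)$ has the expected dimension $m_H=\dim H/\fb$ and satisfies $\beta_i=\beta_{m_H-i}$. B\u{a}libanu and Crooks \cite{BaC} strengthened this to Poincar\'e duality, the hard Lefschetz theorem and the Hodge--Riemann relations; the regular nilpotent case is in \cite{AHMMS}. The symmetry can fail for nonregular $x$ \cite[\S 9]{T1}. For the Hessenberg space of codimension one in type $A$, the formula of Escobar, Precup and Shareshian \cite{EPS} shows exactly when it does.

Our main result, Theorem \ref{main}, lists all pairs $(x,H)$ in a simple Lie algebra $\fg$ for which $\beta_i=\beta_{m_H-i}$ for every $i$, and proves the K\"ahler package for each. If $H$ omits the lowest short root space, these are exactly the pairs with $x$ regular. In the simply laced types this applies to every $H\neq\fg$. For the remaining spaces, in types $B$, $C$, $F_4$ and $G_2$, we find explicit families of nonregular solutions.

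Two further theorems allow any dimension. Theorem \ref{allH} says that $\B(x,H)$ is palindromic for every $H$ if and only if $x$ is regular, zero, or a long root vector in type $C_n$ or $G_2$. Theorem \ref{typeA} says that in type $A$, for indecomposable $H$, Poincar\'e duality holds only for regular Hessenberg varieties and the flag variety. We do not settle the analogous question for a single $H$ in the other types when $\dim\B(x,H)>m_H$.

We start from the support theorem of Precup and Sommers \cite{PS}. It reduces the problem to deciding which representations of the Weyl group occur both in the dot action and in the cohomology of a Springer fiber. The key step locates the reflection representation in the dot action. For this we use the results of \cite{ABCHT} on ideal arrangements, whose connection with Hessenberg varieties was developed in \cite{AHMMS}. The passage from Betti numbers to duality follows an idea of Bj\"orner and Ekedahl \cite{BE}.

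Section 2 fixes notation and states the results we quote. Section 3 studies the dot action, then Springer fibers, and then proves the three theorems.

\section{Preliminaries}

A Hessenberg variety of a reductive group is a product over the simple factors, so let $G$ be a simple complex algebraic group with Lie algebra $\fg$. Fix a Borel subgroup $B$ and a Cartan subalgebra $\fh\subset\fb$, with roots $\Phi\supset\Phi^+\supset\Delta$, root vectors $E_\gamma$ and Weyl group $W$. We identify $\fh$ with $\fh^*$ and use Bourbaki's notation for roots. Let $\theta$ be the highest root and $\theta_s$ the highest short root, with $\theta_s=\theta$ if $\Phi$ is simply laced.

For $J\subseteq\Delta$ let $\fm_J$ be the standard Levi subalgebra, $W_J$ its Weyl group, and $n_J=\sum_{\alpha\in J}E_\alpha$. We write $s_J$ for any element of $\fh$ with centralizer $\fm_J$. Every $x\in\fg$ is conjugate to some $s_J+e$ with $e\in\fm_J$ nilpotent. The regular elements are the conjugates of the elements $x_J=s_J+n_J$.

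A \emph{Hessenberg space} is a $\fb$-submodule $H\subseteq\fg$ containing $\fb$. Put
\[
I=\{\gamma\in\Phi^+:\fg_{-\gamma}\subseteq H\},\quad I^c=\Phi^+-I,\quad \Phi_H=\Phi^+\cup(-I),\quad m_H=|I|.
\]
The set $I$ is a lower ideal of the root poset. We call $H$ \emph{indecomposable} if $\Delta\subseteq I$. The Hessenberg variety
\[
\B(x,H)=\{gB\in\B=G/B: g^{-1}\cdot x\in H\}
\]
is the zero set of a section of $G\times^B(\fg/H)$, so each of its components has dimension at least $m_H$. Cohomology has complex coefficients, and $\beta_i=\dim H^{2i}(\B(x,H))$.

\begin{defn}
Let $d=\dim\B(x,H)$. The variety $\B(x,H)$ is \emph{palindromic} if $\beta_i=\beta_{d-i}$ for all $i$. The pair $(x,H)$ is \emph{balanced} if $\beta_i=\beta_{m_H-i}$ for all $i\in\mathbb Z$, that is, if $\B(x,H)$ is palindromic and $d=m_H$.
\end{defn}

Let $M_H^i=H^{2i}(\B(x_\emptyset,H))$ and $M_H=\bigoplus_i M_H^i$. We recall Tymoczko's dot action on this space; see \cite{T2} and \cite[\S 8]{AHMMS}. With $S=\C[\fh]$, the group $W$ acts on
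\[
\mathcal M_H=\{f:W\to S \;:\; w(\gamma)\text{ divides } f(w)-f(ws_\gamma)\text{ for all } w\in W,\ \gamma\in I\}
\]
by $(u\cdot f)(w)=u(f(u^{-1}w))$, and $M_H=\mathcal M_H/S_+\mathcal M_H$.

The cohomology of $\B_x=\B(x,\fb)$ carries the Springer action of $W$, normalized so that restriction from $H^*(\B)$ is equivariant. For nilpotent $e\in\fm_J$ let $\B^J_e$ be the Springer fiber of $e$ in the flag variety of $\fm_J$. We use the standard induction formulas
\begin{equation}\label{ind}
H^*(\B_{s_J+e})\cong\Ind_{W_J}^W H^*(\B_e^J)\cong H^*(\B_e).
\end{equation}
The first isomorphism preserves degrees. The second, proved in \cite{L}, ignores them.

For an irreducible representation $\psi$ of $W$ put
\[
M_\psi(q)=\sum_i[M_H^i:\psi]\,q^i,\qquad Q_\psi(q)=\sum_i[H^{2i}(\B_x):\psi]\,q^i.
\]
Ample classes restricted from $\B$ are invariant under the dot action, and $\B(x_\emptyset,H)$ is smooth. By the hard Lefschetz theorem, $M_\psi(q)$ is therefore unimodal and symmetric about $m_H/2$.

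\begin{defn}
Let $\Sigma(H)$ be the set of irreducible constituents of $M_H$, and $\Sigma(x)$ the set of irreducible constituents of $H^{>0}(\B_x)$.
\end{defn}

If $x$ is regular then $\B_x$ is finite and $\Sigma(x)=\emptyset$. Otherwise $\dim\B_x>0$, so the map $\fh=H^2(\B)\to H^2(\B_x)$ is nonzero. Thus
\begin{equation}\label{reflx}
\fh\in\Sigma(x)\quad\text{for every nonregular } x.
\end{equation}

The next formula is due in substance to Precup and Sommers \cite{PS}.

\begin{lem}\label{formula}
For all $x$ and $H$, the odd cohomology of $\B(x,H)$ vanishes, $H^{2i}(\B(x,H))$ is pure of Hodge type $(i,i)$, and
\[
\sum_i\beta_iq^i=\sum_\psi M_\psi(q)Q_\psi(q).
\]
\end{lem}
\begin{proof}
Let $\mu:G\times^BH\to\fg$ be the action map. By \cite[\S 5]{PS}, every simple summand of $R\mu_*\C$ has support $\fg$. Over the regular semisimple locus $\mu$ is smooth, and its monodromy is the dot action \cite[\S 1]{BaC}. Hence $R\mu_*\C\cong\bigoplus_i IC(M_H^i)[-2i]$, where $IC$ is normalized to lie in degree zero on that locus. The case $H=\fb$ identifies the stalk of $IC(\psi)$ at $x$ with $\Hom_W(\psi,H^*(\B_x))$. Taking stalks gives the formula. With Tate twists the decomposition holds for mixed Hodge modules \cite{Sa}. The other assertions follow, because the homology of $\B_x$ is spanned by algebraic cycles \cite{DLP}.
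\end{proof}

Taking $H=\fg$ shows that the trivial representation never lies in $\Sigma(x)$. If $H$ is indecomposable then $M_H^0$ is trivial, so $\B(x,H)$ is connected.

Finally we need three facts about arrangements. For $A\subseteq\Phi^+$ let $D(A)$ be the module of polynomial vector fields $\xi:\fh\to\fh$ tangent to the hyperplanes $\delta^\perp$, $\delta\in A$. For $\gamma\in\Phi^+$ let $R(\gamma)$ be the set of rank two root systems that contain $\gamma$ and are the intersection of $\Phi$ with a plane. For $\Psi\in R(\gamma)$ let $\Ht_\Psi$ be the height function of $\Psi\cap\Phi^+$.

\begin{lem}\label{arr}
Let $\gamma\in\Phi^+$.
\begin{enumerate}
\item $\Ht\gamma-1=\sum_{\Psi\in R(\gamma)}(\Ht_\Psi\gamma-1)$.
\item If $\gamma$ is minimal in $I^c$, some homogeneous $\xi\in D(I)$ of degree $\Ht\gamma-1$ is not tangent to $\gamma^\perp$.
\item If $\gamma\notin A$, every $\xi\in D(A)$ of degree less than $\sum_{\Psi\in R(\gamma)}\max(|A\cap\Psi|-1,0)$ is tangent to $\gamma^\perp$.
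\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is \cite[Theorem 4.1]{ABCHT}. By \cite[Theorem 1.1]{ABCHT}, $D(I)$ is free, with exponents dual to the height distribution of $I$. Adding $\gamma$ to $I$ thus raises one exponent from $\Ht\gamma-1$ to $\Ht\gamma$, which gives (2). Part (3) is Terao's divisibility lemma \cite[p.~114]{OT}.
\end{proof}

\section{Results}

We first translate the problem into representation theory. We write $\chi$ for the Euler characteristic.

\begin{lem}\label{criterion}
We have $\beta_i\le\beta_j$ whenever $i\le j\le m_H-i$. The pair $(x,H)$ is balanced if and only if $\Sigma(H)\cap\Sigma(x)=\emptyset$. For nilpotent $x$ this holds if and only if $\chi(\B(x,H))=\chi(\B(n_\Delta,H))$.
\end{lem}
\begin{proof}
By Lemma \ref{formula}, $\sum\beta_iq^i$ is a sum of polynomials $q^bM_\psi(q)$ with $b\geq0$. Each is unimodal and symmetric about $b+m_H/2$, which gives the inequalities. If $\Sigma(H)\cap\Sigma(x)=\emptyset$, only $b=0$ occurs and the pair is balanced. Conversely, for a balanced pair
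\[
0=\sum_i(i-m_H/2)\beta_i=\sum_\psi M_\psi(1)Q'_\psi(1),
\]
and every term on the right is nonnegative. For nilpotent $x$ the representation $H^0(\B_x)$ is trivial. The difference of the two Euler characteristics is then $\sum_{\psi\in\Sigma(x)}M_\psi(1)Q_\psi(1)$.
\end{proof}

In view of \eqref{reflx}, we need to know when $\fh$ occurs in the dot action.

\begin{prop}\label{reflH}
Suppose $\theta_s\notin I$. Then $\fh\in\Sigma(H)$, except possibly when $\Phi$ has type $G_2$ and $|I|=3$.
\end{prop}
\begin{proof}
We first choose a minimal root $\gamma_0$ of $I^c$, of height $k$ say, and a root $\gamma\in I^c$ such that
\begin{itemize}
\item[(a)] $\gamma-\gamma_0\in I\cup\{0\}$, and
\item[(b)] at least $k-1$ systems $\Psi\in R(\gamma)$ have both of their simple roots in $I$.
\end{itemize}
If some minimal root $\gamma_0$ has $\Ht_\Psi\gamma_0\le2$ for all $\Psi\in R(\gamma_0)$, then $\gamma=\gamma_0$ works by Lemma \ref{arr}(1). This condition holds for all roots of a simply laced system, for all short roots in types $B$, $C$, $F_4$, and for all roots of height at most $2$. In type $B_n$ it holds for every root $\leq\theta_s=\epsilon_1$, and some minimal root of $I^c$ is of this kind. This settles all types except $C_n$ and $F_4$. There we may assume that all minimal roots of $I^c$ are long and have height at least $3$.

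In type $C_n$ the only minimal root is then $\gamma_0=2\epsilon_j$ with $j\ge2$, and we take $\gamma=\epsilon_{j-1}+\epsilon_j$. In type $F_4$, if one of $0120<1120<1220$ is minimal in $I^c$, we call it $\gamma_0$ and take $\gamma=\gamma_0+0001$. Otherwise $I^c$ lies in the chain of roots with last coefficient $2$. Then $\gamma_0\in\{0122,1122,1222\}$, and we take $\gamma=\theta_s=1232$. In each case (a) holds, $\gamma$ is short, and exactly $\Ht\gamma-k$ roots of $I^c$ lie strictly below $\gamma$. By Lemma \ref{arr}(1), $\gamma$ is the sum of the two simple roots in $\Ht\gamma-1$ members of $R(\gamma)$. A positive root other than $\gamma$ lies in only one member of $R(\gamma)$, so (b) follows.

By Lemma \ref{arr}(2) there is a homogeneous $\xi\in D(I)$ of degree $k-1$ that is not tangent to $\gamma_0^\perp$. We claim that it is not tangent to $\gamma^\perp$ either. Suppose $\gamma\ne\gamma_0$. If $\Psi\in R(\gamma_0)$ and $\Ht_\Psi\gamma_0\geq 2$, then $|I\cap\Psi|\ge\Ht_\Psi\gamma_0$ by minimality. So the sum in Lemma \ref{arr}(3), formed for $\gamma_0$ and $A=I$, is at least $k-1$. By (a) it increases by one when $\gamma$ is added to $A$. Hence $\xi\notin D(I\cup\{\gamma\})$, as claimed.

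For a $W$-module $V$, evaluation at $1\in W$ identifies $(\mathcal M_H\otimes V)^W$ with the space of polynomial maps $\zeta:\fh\to V$ such that $s_\delta\zeta(p)=\zeta(p)$ for all $\delta\in I$ and $p\in\delta^\perp$. For $V=\fh$ this space is $D(I)$. Suppose that $\fh\notin\Sigma(H)$. Then the multiplication map $(\mathcal M_H\otimes\fh^*\otimes\fh)^W\to(\mathcal M_H\otimes\fh)^W$ is onto. So $k\geq2$ and
\[
\xi(p)=\Xi(p)\,p,
\]
where $\Xi:\fh\to\End(\fh)$ is homogeneous of degree $k-2$ and $\Xi(p)$ commutes with $s_\delta$ for all $\delta\in I$ and $p\in\delta^\perp$.

Let $\Psi$ be as in (b) and $p\in\Psi^\perp$. Then $\Xi(p)$ commutes with the Weyl group of $\Psi$, which contains $s_\gamma$, so $\Xi(p)$ preserves $\gamma^\perp$. For fixed $u\in\gamma^\perp$, the polynomial $p\mapsto(\Xi(p)u,\gamma)$ on $\gamma^\perp$ therefore vanishes on $k-1$ distinct hyperplanes. It has degree $k-2$, so it is zero. Thus $\xi$ is tangent to $\gamma^\perp$, a contradiction.
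\end{proof}

The remaining Hessenberg spaces can be handled by counting.

\begin{lem}\label{sign}
The multiplicity of the sign character of $W_J$ in $M_H$ is the number of $w\in W$ with $w(J)\subseteq I^c$.
\end{lem}
\begin{proof}
By Lemma \ref{formula}, \eqref{ind} and the affine paving of $\B(x_K,H)$ in \cite[\S2]{P},
\begin{equation}\label{fixed}
\dim M_H^{W_K}=\chi(\B(x_K,H))=|\{w\in W:w^{-1}(K)\subseteq\Phi_H\}|.
\end{equation}
The sign character of $W_J$ equals $\sum_{K\subseteq J}(-1)^{|K|}\Ind_{W_K}^{W_J}1$. By inclusion and exclusion, its multiplicity is the number of $w$ with $w^{-1}(J)\subseteq-I^c$. The longest element of $W_J$ sends $J$ to $-J$, and the lemma follows.
\end{proof}

Suppose that $\Phi$ has two root lengths. Let $\Delta_\ell$ be the set of long simple roots and $l=|\Delta_\ell|$. The quotient of $W$ by the subgroup generated by the short reflections is $W_{\Delta_\ell}\cong S_{l+1}$. Let $\psi_j$ be the irreducible representation of this quotient indexed by the partition $(l+1-j,j)$.

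If $\theta_s\in I$ and $H\neq\fg$, then $I^c$ is a nonempty subset of
\[
\{\epsilon_i+\epsilon_j:i<j\},\qquad\{2\epsilon_1\},\qquad\{1242,1342,2342\},\qquad\{31,32\}
\]
in types $B_n$, $C_n$, $F_4$, $G_2$ respectively. In type $B_n$ let $k_H$ be the largest number of roots $\epsilon_i+\epsilon_j\in I^c$ with pairwise disjoint index sets. In the other types put $k_H=1$.

\begin{prop}\label{longH}
If $\theta_s\in I$ and $H\ne\fg$, then $\Sigma(H)=\{\psi_0,\dots,\psi_{k_H}\}$.
\end{prop}
\begin{proof}
The roots in $I^c$ are long, and no two of them add up to a root. By Lemma \ref{sign}, short reflections act trivially on $M_H$, long reflections do not, and the sign character of $S_3\subseteq S_{l+1}$ does not occur when $l\geq2$. This proves the proposition outside type $B_n$.

In type $B_n$ let $J=\Delta_\ell$, so that $W_J=S_n$. As $v$ runs over the shortest representatives of $W_J\backslash W$, the spaces $H_v=v\cdot H\cap\fm_J$ are Hessenberg spaces of $\fm_J\cong\mathfrak{gl}_n$ \cite[\S3]{P}. By \eqref{fixed}, the $S_n$-modules $M_H$ and $\bigoplus_vM_{H_v}$ have fixed spaces of equal dimension under every Young subgroup, so they are isomorphic. (Such restrictions are studied in \cite{LPS}.) Each $H_v$ is abelian, meaning that no two of the roots it omits add up to a root. Harada and Precup \cite{HP} proved that $M_{H_v}$ is then a sum of Young permutation modules.

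Since the sign character of $S_3$ is absent, only the modules $\Ind_{S_j\times S_{n-j}}^{S_n}1=\psi_0\oplus\dots\oplus\psi_j$ with $2j\le n$ occur. Such a module contains the sign character of $(S_2)^i$ exactly when $i\le j$. By Lemma \ref{sign} the largest $j$ that occurs is $k_H$.
\end{proof}

Let $H_\theta$ be the Hessenberg space with $I^c=\{\theta\}$, and let $Y=G\cdot[E_\theta]\subseteq\PP(\fg)$. Then $\B(x,H_\theta)$ is the preimage, under the flag bundle $\B\to Y$, of the hyperplane section $Y_x=Y\cap\PP(x^\perp)$ defined by the Killing form.

\begin{lem}\label{typeC}
In type $C_n$, we have $\psi_1\notin\Sigma(x)$ if and only if the rank of $x$ on $\C^{2n}$ is odd or equal to $2n$.
\end{lem}
\begin{proof}
Here $Y=\PP^{2n-1}$, and $Y_x$ is the quadric $\langle xv,v\rangle=0$, whose rank $\rho$ is that of $x$. Its Poincar\'e polynomial is $1+q+\dots+q^{2n-2}$ for odd $\rho$, and has the additional term $q^{2n-1-\rho/2}$ for even $\rho$. Now apply Lemma \ref{criterion} and Proposition \ref{longH} to $H_\theta$.
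\end{proof}

\begin{prop}\label{nilp}
Let $x$ be nilpotent and $\Phi$ of type $B_n$, $F_4$ or $G_2$. Then $\psi_1\notin\Sigma(x)$ if and only if one of the following holds:
\begin{enumerate}
\item $x$ is conjugate to $n_K$ for some $K\supseteq\Delta_\ell$;
\item $\Phi$ has type $F_4$ and $x$ lies in the orbit $F_4(a_2)$;
\item $\Phi$ has type $B_n$ and $x$ has Jordan type $(a,b,1)$ with $a>b>1$.
\end{enumerate}
In case (1) no $\psi_j$ lies in $\Sigma(x)$. In case (3) the least $j$ with $\psi_j\in\Sigma(x)$ is $(b+1)/2$.
\end{prop}
\begin{proof}
Conjugate $x$ to a distinguished element of some $\fm_K$. By \eqref{ind}, $H^*(\B_x)$ contains $\Ind_{W_K}^W1$, with equality if $x=n_K$. This induced module contains $\psi_1$ if $K\not\supseteq\Delta_\ell$. If $K\supseteq\Delta_\ell$ it contains no $\psi_j$ with $j\geq1$. When $\Delta_\ell\subseteq K\ne\Delta$, the simple factors of $\fm_K$ have type $A$ or $B_3$, so its distinguished elements are conjugate to $n_K$. We may therefore assume that $x$ is distinguished in $\fg$.

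Let $\fg=\bigoplus\fg_{2i}$ be the Jacobson--Morozov grading, with $x\in\fg_2$ and $\fb\subseteq\fg_{\geq0}$, and let $G_0$ be the Levi subgroup with Lie algebra $\fg_0$. Passing to the fixed points of the associated $\C^*$ gives
\[
c(x):=\chi(Y-Y_x)=\chi\big(Y\cap\PP(\fg_{-2})-Y_x\big).
\]
The variety $Y\cap\PP(\fg_{-2})$ is the disjoint union of the orbits $G_0\cdot[E_{-\alpha}]$, where $\alpha\in\Delta_\ell$ has label $2$ in the weighted Dynkin diagram. Since $G_0\cdot x$ is dense in $\fg_2$, the variety $Y_x$ meets each of them in a general hyperplane section. In particular $c(n_\Delta)=l$. By Lemma \ref{criterion} and Proposition \ref{longH}, we have $\psi_1\notin\Sigma(x)$ exactly when $c(x)=l$.

The nonregular distinguished orbits of the exceptional types \cite[\S13.1]{Ca} give the following table, in which both products are embedded by $\mathcal O(1,2)$.
\[
\begin{array}{c|c|c|c|c}
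x&\text{labels}&Y\cap\PP(\fg_{-2})&c(x)&l\\ \hline
G_2(a_1)&02&\text{twisted cubic}&2-3&1\\
F_4(a_1)&2202&\text{point}\sqcup\text{conic}&3-2&2\\
F_4(a_2)&0202&\PP^1\times\PP^1&4-2&2\\
F_4(a_3)&0200&\PP^1\times\PP^2&6-7&2
\end{array}
\]
Only $F_4(a_2)$ has $c(x)=l$.

In type $B_n$ the Jordan blocks of $x$ have distinct odd sizes. Let $2t+1$ be their number. Write $\C^{2n+1}=\bigoplus V_i$, where $V_i$ has weight $2i$, and put $d_i=\dim V_i$. Then $\sum_{i\ge1}d_i=n-t$. We have $d_1=2t$ if there is a block of size $1$, and $d_1=2t+1$ otherwise. Let $(\,,)$ be the symmetric form and $\omega(u,v)=(xu,v)$.

The number $c(x)$ is the Euler characteristic of the set of pairs of isotropic lines $\C u\subseteq V_i$, $\C v\subseteq V_{-i-1}$ with $i\ge0$ and $\omega(u,v)\neq0$. For $i\geq1$ these pairs form an affine bundle over $\PP(V_{-i-1})$ and contribute $d_{i+1}$. Since $V_0\cap\ker x$ contains no isotropic line, the pairs with $i=0$ form an affine bundle over the quadric in $\PP(V_0)$ and contribute $2t$. So $c(x)=n+t-d_1$. This equals $n-1$ exactly when $x$ is regular or as in (3).

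It remains to prove the last assertion, so let $x$ be as in (3). For $2\le r\le n$ let $X_r(x)$ be the variety of $r$-dimensional subspaces isotropic for both $(\,,)$ and $\omega$. Its preimage in $\B$ is the Hessenberg variety with $I^c=\{\epsilon_i+\epsilon_j:i<j\le r\}$, for which $k_H=\lfloor r/2\rfloor$. We will find an element $x'$ of Jordan type $(n,n,1)$ such that
\begin{equation}\label{compare}
\chi(X_b(x))=\chi(X_b(x')),\qquad \chi(X_{b+1}(x))=\chi(X_{b+1}(x'))+1.
\end{equation}
Since $x'$ falls under (1), the assertion then follows from Lemma \ref{criterion} and Proposition \ref{longH}.

Rename the spaces $V_0,V_{-1},V_1,V_{-2},V_2,\dots$ as $U_0,U_1,\dots,U_{a-1}$. Then $\dim U_i$ is $3$ for $i=0$, is $2$ for $0<i<b$, and is $1$ for $i\ge b$. Apart from $(\,,)$ on $U_0$, the only nonzero pairings are between $U_i$ and $U_{i+1}$. They have full rank, and are given by $\omega$ for even $i$ and by $(\,,)$ for odd $i$. A $\C^*$-fixed point of $X_r(x)$ is a sequence of subspaces $F_i\subseteq U_i$ of total dimension $r$, with $F_0$ isotropic and $F_i\perp F_{i+1}$.

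Put $L_b=U_b$, and for $0<i<b$ let $L_i\subset U_i$ be the line orthogonal to $L_{i+1}$. Note that $xU_1\subset U_0$ is a nondegenerate plane. Suppose that the line $L_0=xL_1$ were isotropic. Let $L_0'=xL_1'$ be the other isotropic line of $xU_1$, and for $1<i<b$ let $L'_i\subset U_i$ be the line orthogonal to $L'_{i-1}$. Consider the $2n$ lines $L_i,L_i'$ with $i<b$ and $U_i$ with $i\ge b$. The nonzero pairings among them form a path, whose edges alternate between the two forms and whose first and last edges come from $(\,,)$. This forces the Jordan type to be $(n,n,1)$. Hence $xL_1$ is not isotropic.

On the other hand, we can move $L_1$ to any line of $U_1$ by replacing the pairing of $U_{b-1}$ with $U_b$ by another nonzero pairing. Choose this pairing so that $xL_1$ becomes isotropic, and let $x'\in\fg_2$ correspond to the modified form $\omega$. The previous paragraph shows that $x'$ has type $(n,n,1)$.

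Now fix the dimensions of the $F_i$. Suppose that $\dim F_i\ne1$ for some $i\le b$, and take the largest such $i$. If $\dim F_i\geq2$, there are no fixed points for either element. If $F_i=0$, then $F_j=L_j$ for $i<j\le b$, and the conditions on the other subspaces are the same for $x$ and $x'$. So the two fixed loci are isomorphic unless $F_0,\dots,F_b$ are all lines. This cannot happen for $r=b$. For $r=b+1$, such a fixed point is determined by an isotropic line $F_0\subset U_0$ orthogonal to $xL_1$. There are two of these for $x$ and one for $x'$, which proves \eqref{compare}.
\end{proof}

For a projective variety $X$ of dimension $d$, let $\int_X$ denote evaluation on the sum of its $d$-dimensional components. We say that $X$ \emph{satisfies Poincar\'e duality} if the pairing $\int_Xuv$ on $H^*(X)$ is nondegenerate.

\begin{lem}\label{kahler}
A Hessenberg variety $X$ satisfies Poincar\'e duality if and only if it is pure-dimensional and palindromic. In that case $H^*(X)$ satisfies the hard Lefschetz theorem and the Hodge--Riemann relations for every ample class $\eta$.
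\end{lem}
\begin{proof}
Let $X'$ be the union of the components of dimension $d=\dim X$. Poincar\'e duality implies that $X$ is palindromic and that $H_*(X')\to H_*(X)$ is onto. The class of any other component would have nonzero image in the Borel--Moore homology of $X-X'$. Hence $X=X'$.

Conversely, let $X$ be pure-dimensional and palindromic. Its cohomology is pure by Lemma \ref{formula}, so the natural map $H^*(X)\to IH^*(X)$ is injective \cite{We,BE}. This map respects multiplication by $\eta$, Hodge structures and the pairings, and $IH^*(X)$ satisfies the hard Lefschetz theorem and the Hodge--Riemann relations \cite{dCM1,dCM2}. Thus $\eta^{d-2i}:H^{2i}(X)\to H^{2d-2i}(X)$ is injective, and hence bijective. Primitive classes of $H^{2i}(X)$ map to primitive classes of type $(i,i)$, so $(-1)^i\int_X\eta^{d-2i}u\bar u$ is positive definite on them. Poincar\'e duality now follows from the Lefschetz decomposition.
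\end{proof}

We are ready for the classification.

\begin{thm}\label{main}
Let $x\in\fg$ and let $H\ne\fg$ be a Hessenberg space. Then $\beta_i=\beta_{m_H-i}$ for all $i\in\mathbb Z$ if and only if either $x$ is regular, or $\fg_{-\theta_s}\subseteq H$ and one of the following holds.
\begin{enumerate}
\item $\Phi$ has type $B_n$, each nonzero eigenvalue of $x$ on $\C^{2n+1}$ has a single Jordan block, and the Jordan type at the eigenvalue $0$ is $(a)$, or $(a,a,1)$, or $(a,b,1)$ with $a>b>2k_H$.
\item $\Phi$ has type $C_n$, and $x$ is invertible or has odd rank on $\C^{2n}$.
\item $\Phi$ has type $F_4$ or $G_2$, and $x$ is conjugate to some $s_J+n_K$, where $K\subseteq J$ and $J-K$ consists of short roots.
\item $\Phi$ has type $F_4$, and $x$ lies in the nilpotent orbit $F_4(a_2)$.
\end{enumerate}
For all these pairs, $H^*(\B(x,H))$ satisfies Poincar\'e duality, the hard Lefschetz theorem and the Hodge--Riemann relations.
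\end{thm}
\begin{proof}
A Hessenberg variety of dimension $m_H$ is pure-dimensional, so the last assertion follows from Lemma \ref{kahler}. By Lemma \ref{criterion} we must decide when $\Sigma(H)\cap\Sigma(x)=\emptyset$. This holds for regular $x$. In general write $x=s_J+e$. By \eqref{ind}, $\psi\in\Sigma(x)$ if and only if $\psi|_{W_J}$ shares a constituent with $H^{>0}(\B_e^J)$.

Suppose first that $\theta_s\in I$, so that $\Sigma(H)$ is given by Proposition \ref{longH}. Type $C_n$ is Lemma \ref{typeC}.

In type $B_n$ we have $\fm_J=\bigoplus_i\mathfrak{gl}_{r_i}\oplus\mathfrak{so}_{2p+1}$, and $W_J$ maps onto $\prod_iS_{r_i}\times S_p\subseteq S_n$. If $e$ is nonregular in some $\mathfrak{gl}_{r_i}$, then the reflection representation of $S_{r_i}$ occurs both in $H^2(\B^J_e)$ and in $\psi_1|_{W_J}$. Otherwise $\B_e^J$ is the Springer fiber of the component $e_0\in\mathfrak{so}_{2p+1}$ of $e$. Now $\psi_0\oplus\dots\oplus\psi_{k_H}$ is the permutation module on the $k_H$-subsets of $\{1,\dots,n\}$. Its invariants under $\prod_iS_{r_i}$ have as $S_p$-constituents exactly the representations $(p-j,j)$ with $j\le\min(k_H,p/2)$. If $p\leq1$ there is no condition on $e_0$, in agreement with (1). If $p\ge2$, Proposition \ref{nilp} applied to $e_0$ gives (1).

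In types $F_4$ and $G_2$, at most one connected component $J_0$ of $J$ meets $\Delta_\ell$. If none does, then $\psi_1|_{W_J}$ is trivial, the pair is balanced, and (3) holds because $\fm_J$ has only factors of type $A$. Otherwise let $e_0$ be the component of $e$ in the factor of type $J_0$. The only nontrivial constituent of $\psi_1|_{W_J}$ is the reflection representation of $W_{J_0}$ if $J_0$ has type $A$, and is the representation $\psi_1$ of $W_{J_0}$ if not. We apply \eqref{reflx} to $e_0$ in types $A_1$ and $A_2$, Proposition \ref{nilp} in types $B_2$, $B_3$, $F_4$ and $G_2$, and Lemma \ref{typeC} in type $C_3$. In the last case the Jordan types of odd rank are $(6)$, $(4,1^2)$, $(2^3)$ and $(2,1^4)$. In every case the condition is that $e_0$ lie in $F_4(a_2)$ or be conjugate to $n_{K_0}$ with $J_0\cap\Delta_\ell\subseteq K_0\subseteq J_0$. The other factors of $\fm_J$ have type $A$ and short roots, so this gives (3) and (4).

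Now suppose that $\theta_s\notin I$ and $x$ is not regular. By \eqref{reflx} and Proposition \ref{reflH} we have $\fh\in\Sigma(H)\cap\Sigma(x)$, unless $\Phi$ has type $G_2$ and $I^c=\{21,31,32\}$. The dot action in type $G_2$ is computed in \cite{X}, but Lemma \ref{sign} suffices here. It shows that the $(-1)$-eigenspaces of a long and a short reflection on $M_H$ have dimensions $4$ and $2$, and that $\operatorname{sgn}\notin\Sigma(H)$. So $\Sigma(H)$ contains $\psi_1$, and it also contains $\psi_1\otimes\operatorname{sgn}$ or a two-dimensional representation.

We are done if $\psi_1\in\Sigma(x)$. If not, then $x$ is as in (3). Being nonregular, it is conjugate to $s_{\{\alpha\}}$ with $\alpha$ short or to $n_{\{\alpha\}}$ with $\alpha$ long. In both cases \eqref{ind} shows that $\Sigma(x)$ contains $\psi_1\otimes\operatorname{sgn}$ and both two-dimensional representations.
\end{proof}

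We now drop the condition on the dimension. The next theorem gives the exact set of elements for which the conclusion of \cite{P} holds.

\begin{thm}\label{allH}
The variety $\B(x,H)$ is palindromic for every Hessenberg space $H$ if and only if $x$ is regular, or $x=0$, or $\Phi$ has type $C_n$ or $G_2$ and $x$ is conjugate to $E_\theta$.
\end{thm}
\begin{proof}
Regular elements and $0$ have the stated property. The variety $\B(E_\theta,H)$ is the union of the Schubert cells $BwB/B$ with $w^{-1}(\theta)\in\Phi_H$. Its Poincar\'e polynomial is therefore that of the stabilizer of $\theta$ in $W$ times that of $Y\cap\PP(H)$. In types $C_n$ and $G_2$ the variety $Y$ has one Schubert cell in each dimension. So the second factor has the form $1+q+\dots+q^j$, and the product is palindromic.

Conversely, let $x$ be nonregular and suppose that every $\B(x,H)$ is palindromic. Let $H_\Delta$ be the Hessenberg space with $I=\Delta$. Choose a chain of Hessenberg spaces from $\fg$ down to $H_\Delta$, each of codimension one in the preceding one. Each of the corresponding varieties is connected, and is cut out of the preceding one by a section of a line bundle. If one is irreducible, the next is pure-dimensional with top Betti number $\beta_0=1$, so it is irreducible too. Hence $\B(x,H_\Delta)$ is irreducible.

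An element of $H_\Delta$ is regular if its coefficient of $E_{-\alpha}$ is nonzero for every $\alpha\in\Delta$ \cite{Ko}. By irreducibility there is therefore a single $\alpha\in\Delta$ for which this coefficient vanishes on all of $G\cdot x\cap H_\Delta$. If $x$ were not nilpotent, it would have a conjugate $y\in\fb$ whose $\fh$-component is not killed by $\alpha$. For general $t$, the element $\exp(tE_{-\alpha})\cdot y$ would contradict the choice of $\alpha$. So $x$ is nilpotent.

Now $\B_x$ is connected and palindromic, so its top cohomology is a linear character of $W$. By the tables of the Springer correspondence \cite[\S13.3]{Ca}, the only orbits whose trivial local system corresponds to a linear character are the regular orbit, the zero orbit, and the minimal orbit in types $C_n$ and $G_2$.
\end{proof}

To treat a single Hessenberg variety of excess dimension, we transfer Poincar\'e duality from it to the hyperplane section $Y_x$.

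\begin{lem}\label{descent}
Let $f:Z\to T$ be a surjective morphism of irreducible projective varieties. Suppose that $Z$ satisfies Poincar\'e duality and that $f^*:H^*(T)\to H^*(Z)$ has a graded $H^*(T)$-linear left inverse. Then $H^*(T)$ satisfies the hard Lefschetz theorem.
\end{lem}
\begin{proof}
Choose projective resolutions $\widetilde Z\to Z$ and $\widetilde T\to T$ such that $f$ lifts to a morphism $\widetilde Z\to\widetilde T$. By Poincar\'e duality on $Z$, the map $H^*(Z)\to H^*(\widetilde Z)$ has an adjoint, which is an $H^*(Z)$-linear left inverse. So $H^*(T)\to H^*(\widetilde Z)$ is a split injection of graded $H^*(T)$-modules, and hence so is $H^*(T)\to H^*(\widetilde T)$.

By the decomposition theorem, the direct image of $\C_{\widetilde T}$ is $IC_T\oplus\mathcal F$ for some complex $\mathcal F$. Since $H^0(\widetilde T)=IH^0(T)$, we have $\Hom(\C_T,\mathcal F)=0$. Thus $H^*(T)\to H^*(\widetilde T)$ factors through $IH^*(T)$. It follows that $H^*(T)$ is a direct summand of the graded $H^*(T)$-module $IH^*(T)$, and so it inherits the hard Lefschetz theorem.
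\end{proof}

\begin{thm}\label{typeA}
Let $\fg=\mathfrak{sl}_n$ and let $H$ be indecomposable. For $x\in\fg$ the following are equivalent.
\begin{enumerate}
\item $\B(x,H)$ satisfies Poincar\'e duality.
\item $\B(x,H)$ is pure-dimensional and palindromic.
\item $x$ is regular, or $x=0$, or $H=\fg$.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{kahler} and Theorem \ref{main}, it remains to show that $x$ is regular if (1) and (2) hold, $x\neq0$ and $H\neq\fg$. Here $n\geq3$. Write $\B(y,H)=\{V_\bullet:yV_i\subseteq V_{h(i)}\}$, where $h$ is nondecreasing and $h(i)>i$ for $i<n$. Put $b=h(1)$, and let $a$ be the largest index with $h(a)=b$. Then $a<b<n$.

The variety $Y$ consists of the pairs of a line $L$ and a hyperplane $P\supseteq L$ in $\C^n$. Consider
\begin{align*}
\mathcal Y&=\{(y,L,P)\in\fg\times Y: yL\subseteq P\},\\
\mathcal Z&=\{(y,V_\bullet,L,P): y\in\fg,\ V_\bullet\in\B(y,H),\ L\subseteq V_a,\ V_b\subseteq P\}.
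\end{align*}
Both are vector bundles over smooth irreducible projective varieties. Forgetting $V_\bullet$ defines a projective morphism $f:\mathcal Z\to\mathcal Y$. We claim that $f$ is onto.

It suffices to lift a general point of $\mathcal Y$. So let $y$ have distinct eigenvalues and characteristic polynomial $g$, and let $L=\C u$ and $P=\ker\varphi$, where the vector $u$ and the covector $\varphi$ are cyclic for $y$. We have
\[
\sum_{j\ge0}\varphi(y^ju)z^{-j-1}=\frac{r(z)}{g(z)}
\]
for a polynomial $r$ prime to $g$. Since $\varphi(u)=\varphi(yu)=0$, its degree is at most $n-3$. Factor $r=r_1r_2r_3$ with
\[
\deg r_1\le a-1,\qquad\deg r_2\le n-b-1,\qquad\deg r_3\le b-a-1.
\]
Then $v=r_1(y)^{-1}u$ and $\lambda=\varphi\circ r_2(y)^{-1}$ are cyclic. Comparing residues gives $\sum_j\lambda(y^jv)z^{-j-1}=r_3(z)/g(z)$, so $\lambda(y^jv)=0$ for $j\le n-b+a-1$. Define
\[
V_i=\langle v,yv,\dots,y^{i-1}v\rangle\ \text{ for } i\le a+1,\qquad V_i=\bigcap_{j<n-i}\ker(\lambda\circ y^j)\ \text{ for } i\ge b.
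\]
The vanishing just proved says that $V_{a+1}\subseteq V_b$; in particular the two definitions agree if $a+1=b$. Complete these subspaces to a flag. Then $yV_i\subseteq V_{i+1}$ for $i\le a$ and for $b\le i<n$, while $yV_i\subseteq V_{b+1}\subseteq V_{h(i)}$ for $a<i<b$. Also $u\in V_a$ and $V_b\subseteq\ker\varphi$. This proves the claim.

Let $c=\dim\mathcal Z-\dim\mathcal Y$. Multiplication by the $c$-th power of an $f$-ample class, followed by the Gysin map, gives a morphism $Rf_*\C_{\mathcal Z}\to\C_{\mathcal Y}$. Up to a positive scalar it is left inverse to $\C_{\mathcal Y}\to Rf_*\C_{\mathcal Z}$. Restrict this splitting to the fibers $Z_x\to Y_x$ over $x$. By proper base change, $H^*(Y_x)\to H^*(Z_x)$ has a graded $H^*(Y_x)$-linear left inverse.

The variety $\B(x,H)$ is connected, so by (2) it is irreducible. The space $Z_x$ is a fiber product of two projective bundles over it, so $Z_x$ is irreducible and satisfies Poincar\'e duality. By Lemma \ref{descent}, its image $Y_x$ has palindromic Betti numbers. Since $x\ne0$, the variety $Y_x$ is a divisor in $Y$. Hence $(x,H_\theta)$ is balanced, and $x$ is regular by Theorem \ref{main}.
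\end{proof}

\begin{rem}
Pure-dimensionality cannot be dropped from Theorem \ref{typeA}(2). For $x=\operatorname{diag}(1,1,1,-3)$ and $h=(2,4,4,4)$, the variety has components of dimensions $5$ and $4$, and its Betti numbers are $1,4,7,7,4,1$. Indecomposability is needed too. For $h=(1,n,\dots,n)$ and any nilpotent $x$, the variety is a flag bundle over $\PP(\ker x)$.
\end{rem}

\begin{rem}
It was suggested in \cite{P} that regular Hessenberg varieties might be rationally smooth. This fails for the Peterson variety of $\mathfrak{sl}_4$, whose singular locus is described in \cite{IY}. Let $h=(2,3,4,4)$, $xe_1=0$ and $xe_i=e_{i-1}$ for $i>1$. Near the coordinate flag $(e_2,e_1,e_4,e_3)$, the flags with $xV_1\subseteq V_2$ are obtained by applying $1+ax$ to the flag spanned successively by $v=e_2+be_3+ce_4$, $xv$ and $e_4+ze_3$. In the coordinates $a,b,c,z$ the remaining condition $xV_2\subseteq V_3$ reads $b^3-2bc=z(b^2c-c^2)$. This hypersurface has two analytic branches along $b=c=0$, so it is not rationally smooth.
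\end{rem}

We expect Theorem \ref{typeA} to hold in all simply laced types. Theorem \ref{main} proves this when $\dim\B(x,H)=m_H$, but we have no proof in types $D$ and $E$ when the dimension is larger.

\begin{thebibliography}{AHMMS}

\bibitem[ABCHT]{ABCHT} T. Abe, M. Barakat, M. Cuntz, T. Hoge and H. Terao, \emph{The freeness of ideal subarrangements of Weyl arrangements}, J. Eur. Math. Soc. 18 (2016), 1339--1348.

\bibitem[AHMMS]{AHMMS} T. Abe, T. Horiguchi, M. Masuda, S. Murai and T. Sato, \emph{Hessenberg varieties and hyperplane arrangements}, J. Reine Angew. Math. 764 (2020), 241--286.

\bibitem[BaC]{BaC} A. B\u{a}libanu and P. Crooks, \emph{Perverse sheaves and the cohomology of regular Hessenberg varieties}, Transform. Groups 29 (2024); arXiv:2004.07970.

\bibitem[BE]{BE} A. Bj\"orner and T. Ekedahl, \emph{On the shape of Bruhat intervals}, Ann. of Math. 170 (2009), 799--817.

\bibitem[BrC]{BrC} P. Brosnan and T. Chow, \emph{Unit interval orders and the dot action on the cohomology of regular semisimple Hessenberg varieties}, Adv. Math. 329 (2018), 955--1001.

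\bibitem[Ca]{Ca} R. Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.

\bibitem[dCM1]{dCM1} M. de Cataldo and L. Migliorini, \emph{The Hodge theory of algebraic maps}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 693--750.

\bibitem[dCM2]{dCM2} M. de Cataldo and L. Migliorini, \emph{Hodge-theoretic aspects of the decomposition theorem}, Proc. Sympos. Pure Math. 80 (2009); arXiv:0710.2708.

\bibitem[DLP]{DLP} C. De Concini, G. Lusztig and C. Procesi, \emph{Homology of the zero-set of a nilpotent vector field on a flag manifold}, J. Amer. Math. Soc. 1 (1988), 15--34.

\bibitem[EPS]{EPS} L. Escobar, M. Precup and J. Shareshian, \emph{Hessenberg varieties of codimension one in the flag variety}, arXiv:2208.06299.

\bibitem[HP]{HP} M. Harada and M. Precup, \emph{The cohomology of abelian Hessenberg varieties and the Stanley--Stembridge conjecture}, Algebr. Comb. 2 (2019), 1059--1108.

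\bibitem[IY]{IY} E. Insko and A. Yong, \emph{Patch ideals and Peterson varieties}, Transform. Groups 17 (2012), 1011--1036.

\bibitem[Ko]{Ko} B. Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. 85 (1963), 327--404.

\bibitem[LPS]{LPS} H.-C. Liao, M. Precup and J. Shareshian, \emph{Restrictions of the dot action representation}, arXiv:2610.04110.

\bibitem[L]{L} G. Lusztig, \emph{An induction theorem for Springer's representations}, Adv. Stud. Pure Math. 40 (2004), 253--259.

\bibitem[OT]{OT} P. Orlik and H. Terao, \emph{Arrangements of hyperplanes}, Springer, 1992.

\bibitem[P]{P} M. Precup, \emph{The Betti numbers of regular Hessenberg varieties are palindromic}, Transform. Groups 23 (2018), 491--499.

\bibitem[PS]{PS} M. Precup and E. Sommers, \emph{Perverse sheaves, nilpotent Hessenberg varieties, and the modular law}, Pure Appl. Math. Q. 21 (2025); arXiv:2201.13346.

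\bibitem[Sa]{Sa} M. Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26 (1990), 221--333.

\bibitem[T1]{T1} J. Tymoczko, \emph{Linear conditions imposed on flag varieties}, Amer. J. Math. 128 (2006), 1587--1604.

\bibitem[T2]{T2} J. Tymoczko, \emph{Permutation actions on equivariant cohomology of flag varieties}, Contemp. Math. 460 (2008), 365--384.

\bibitem[We]{We} A. Weber, \emph{Pure homology of algebraic varieties}, Topology 43 (2004), 635--644.

\bibitem[X]{X} K. Xue, \emph{Affine pavings of Hessenberg ideal fibers}, arXiv:2007.08712.

\end{thebibliography}

\end{document}
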